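# Finitistic flat dimension of Gaussian and nearly arithmetical rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finitistic flat dimension of every commutative Gaussian ring. We also prove the upper bound 2 for a larger class of rings. This class contains the Gaussian rings and the pseudo-valuation rings, and is closed under quotients and arbitrary nilpotent extensions. Every non-reduced ring in it has a principal ideal of infinite flat dimension.

## 1. Introduction

Rings are commutative with identity. We write fd for flat dimension and $k(\mathfrak p)$ for the residue field at a prime $\mathfrak p$. The *finitistic flat* (or *weak*) *dimension* is
$$\operatorname{FFD}R=\sup\{\operatorname{fd}M : M \text{ an } R\text{-module with } \operatorname{fd}M<\infty\}.$$
A *chain ring* is a ring whose ideals are totally ordered. A ring is *arithmetical* if it is locally a chain ring, and *Gaussian* if the content of polynomials is multiplicative.

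### Known results

Abuhlail, Jarrar and Kabbaj [AJK] studied fqp-rings, whose finitely generated ideals are quasi-projective. They showed that these lie between the arithmetical and the Gaussian rings. Extending Osofsky [O], they proved that an fqp-ring has weak global dimension $0$, $1$ or $\infty$ [AJK, Theorem 3.11]. This has since been improved as follows.

* Donadze and Thomas [DT2] proved the same for all Gaussian rings, settling the conjecture of Bazzoni and Glaz [BG].
* Couchot computed $\operatorname{FFD}R\in\{0,1,2\}$ exactly for arithmetical rings [C1]. He also proved $\operatorname{FFD}R\le2$ for fqf-rings, which include the fqp-rings [C2].
* In September 2026, Zhang [Z] proved that $\operatorname{FFD}R\le 2$ for every Gaussian ring and that the bound is attained.

### New results

We go beyond Zhang's theorem in two directions. First we weaken the Gaussian hypothesis.

**Definition.** A local ring $(R,\mathfrak m)$ is *nearly chained* if there are a nilpotent ideal $I$ and an integer $e\ge0$ such that, for all $a,b\in R$,
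$$a\mathfrak m^e\subseteq bR+I\quad\text{or}\quad b\mathfrak m^e\subseteq aR+I. \tag{1}$$
A ring is *nearly arithmetical* if its localizations at maximal ideals are nearly chained. A local ring is *discrete* if $\mathfrak m^j\subseteq bR$ for some $b\in\mathfrak m$ and $j\ge1$.

The following rings are nearly chained:

* every ring that is a chain ring modulo a nilpotent ideal ($e=0$), including every local Gaussian ring (see §4);
* every pseudo-valuation ring, that is, a local ring in which $b\in aR$ or $a\mathfrak m\subseteq bR$ for all $a,b$;
* every local subring $R$ of a chain ring $V$ with $\mathfrak m^eV\subseteq R$.

Nearly arithmetical rings are closed under quotients and nilpotent extensions. For instance, the trivial extension $A\ltimes E$ is nearly arithmetical for every Gaussian ring $A$ and every $A$-module $E$.

**Theorem A.** *Let $R$ be nearly arithmetical.*

1. *$\operatorname{FFD}R\le2$. If $\operatorname{fd}M=2$, there is a prime $\mathfrak p$ such that $R_\mathfrak p$ is not discrete and $\operatorname{Tor}_1^R(M,k(\mathfrak p))\neq0$.*
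2. *If $R$ is not reduced, some principal ideal has infinite flat dimension.*

*Hence $\operatorname{w.gl.dim}R\in\{0,1,2,\infty\}$. If each $R_\mathfrak m$ is a chain ring modulo a nilpotent ideal, then $\operatorname{w.gl.dim}R\in\{0,1,\infty\}$.*

Second, for Gaussian rings we replace the bound by the exact value.

**Theorem B.** *Let $R$ be a Gaussian ring.*

1. *The following are equivalent:*
   * *(a) $\operatorname{FFD}R=0$;*
   * *(b) no $R_\mathfrak p$ has a nonzero proper flat ideal;*
   * *(c) for every prime $\mathfrak p$, the ideal $\mathfrak pR_\mathfrak p$ consists of zero-divisors, and $\mathfrak p^2R_\mathfrak p$ is zero or not flat.*
2. *$\operatorname{FFD}R=2$ if and only if there is a prime $\mathfrak p$ such that $\mathfrak pR_\mathfrak p$ is nonzero and flat and $k(\mathfrak p)$ embeds in a flat module.*
3. *In all other cases $\operatorname{FFD}R=1$.*

**Corollary C.** *Let $R$ be Gaussian with the ascending chain condition on primes, for example of finite Krull dimension. Then $\operatorname{FFD}R=2$ if and only if some $\mathfrak pR_\mathfrak p$ is nonzero, flat, and consists of zero-divisors.*

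Section 5 shows that weak global dimension 2 occurs in Theorem A, that "nilpotent" cannot be weakened to "nil", and that Corollary C fails without the chain condition.

The proofs do not use the theorems listed above. As in [DT1, DT2, Z], we exploit the left exactness of the highest Tor functor. The main new step is a uniform bound on its torsion (Proposition 3.3). We also use the flat module $J\otimes J$ from almost ring theory [GR].

**Conventions.** Put $X[b]=\{x\in X:bx=0\}$. A module is *$b$-torsion* if each of its elements is killed by a power of $b$. An element is *$\mathfrak m$-torsion* if it is killed by a power of each element of $\mathfrak m$. We count $0$ as a zero-divisor.

## 2. Ideals in nearly chained rings

In §§2–3, $(R,\mathfrak m,k)$ satisfies (1) with $I^r=0$ and $r\geq1$. Put
$$\rho=r(3e+1).$$
If $\mathfrak p\ne\mathfrak m$ is prime, then $R_\mathfrak p/I_\mathfrak p$ is a chain ring. So every $R_\mathfrak p$ is nearly chained with the same $r$ and $e$. We often use that $\mathfrak a\subseteq\mathfrak b+I$ implies $\mathfrak a^r\subseteq\mathfrak b$.

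**Lemma 2.1.**

(a) *For ideals $L,L'$, either $L\mathfrak m^e\subseteq L'+I$ or $L'\mathfrak m^e\subseteq L+I$. If both are proper, then $L^\rho\subseteq L'$ or $L'^\rho\subseteq L$. The radical of a proper ideal is prime.*

(b) *Each finitely generated ideal $\mathfrak a\subseteq\mathfrak m$ contains an element $a$ with $\mathfrak a\mathfrak m^{2e}\subseteq aR+I$. In particular $\mathfrak a^\rho\subseteq aR$.*

*Proof.* (a) If some $a\in L$ has $a\mathfrak m^e\not\subseteq L'+I$, then (1) gives $L'\mathfrak m^e\subseteq aR+I$. This proves the first assertion, and the second follows. Thus the primes form a chain, which gives the third.

(b) On a finite nonempty generating set, write $a\to b$ if $b\mathfrak m^e\subseteq aR+I$. This relation is reflexive, and any two generators are related in at least one direction. Choose $a$ for which $S=\{b:a\to b\}$ has the largest size. Let $c\notin S$ be a generator. By maximality, $c\to b$ fails for some $b\in S$. Then $a\to b\to c$, so $c\mathfrak m^{2e}\subseteq aR+I$. ∎

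**Lemma 2.2.** *Suppose $R$ is not discrete. Put $J=\mathfrak m^\rho$ and $P=J\otimes_RJ$.*

(a) *For every $N\ge1$, each finite subset of $J$ lies in $u^NR$ for some $u\in J$. Thus $J=J^2\ne0$, and $J$ is a directed union of principal ideals.*

(b) *$P$ is flat.*

(c) *For every module $X$, the multiplication map $\mu_X:P\otimes X\to X$ has image $JX$, and $J$ kills its kernel.*

*Proof.* (a) The subset lies in $\mathfrak a^\rho$ for a finitely generated $\mathfrak a\subseteq\mathfrak m$. Choose $a\in\mathfrak a$ as in Lemma 2.1(b).

Suppose $v^{\rho N}\mathfrak m^e\subseteq aR+I$ for all $v\in\mathfrak m$. Then $v^t\in aR$ for all $v\in\mathfrak m$, where $t=r(\rho N+e)$. By Lemma 2.1(b), $\mathfrak b^{\rho t}\subseteq aR$ for every finitely generated $\mathfrak b\subseteq\mathfrak m$. So $\mathfrak m^{\rho t}\subseteq aR$, and $R$ is discrete, a contradiction.

Hence (1) gives $v\in\mathfrak m$ with $a\mathfrak m^e\subseteq v^{\rho N}R+I$. Put $u=v^\rho\in J$. Then $\mathfrak a^{3e+1}\subseteq u^NR+I$, so $\mathfrak a^\rho\subseteq u^NR$. Finally, $J\neq0$ because $R$ is not discrete.

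(b) This is a case of [GR, §2.1]; we include the argument. Each finite subset of $P$ lies in $R(a\otimes a)$ for some $a\in J$. By the equational criterion for flatness, it suffices to show that $t(a\otimes a)=0$ implies $a\otimes a\in\operatorname{Ann}(t)P$.

The relation already holds in $bR\otimes bR\cong R/\operatorname{Ann}(b)$ for some $b\in J$ with $a=bc$, $c\in R$. Thus $tc^2b=0$. Write $b=uv$ with $u,v\in J$. Then $a\otimes a=c^2b(u\otimes v)$, as required.

(c) For $u,v\in J$ and $z\in P\otimes X$ we have $uvz=u\otimes v\otimes\mu_X(z)$. Now use $J=J^2$. ∎

## 3. Proof of Theorem A

Fix a module $M$ with $1\le n=\operatorname{fd}M<\infty$, and put $T=\operatorname{Tor}_n^R(M,-)$. This nonzero functor is left exact and commutes with direct limits. In particular,
$$T(X)[b]=T(X[b]),$$
and $T$ vanishes on submodules of flat modules. We shall use the following reduction.

**(L)** If $0\ne x\in T(X)$, then $\mathfrak p=\sqrt{\operatorname{Ann}x}$ is prime. The element $x/1$ of $\operatorname{Tor}_n^{R_\mathfrak p}(M_\mathfrak p,X_\mathfrak p)$ is nonzero and $\mathfrak pR_\mathfrak p$-torsion. In particular $\operatorname{fd}M_\mathfrak p=n$.

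**Lemma 3.1.** *Suppose $\mathfrak m^j\subseteq bR$ with $b\in\mathfrak m$. If $n\ge2$, or if $b$ is a zero-divisor, then no $T(X)$ has a nonzero $\mathfrak m$-torsion element.*

*Proof.* Let $Y=R[b]$ if $b$ is a zero-divisor, and $Y=R/bR$ otherwise. In both cases $T(Y)=0$. As $Y$ is nonzero and killed by $\mathfrak m^j$, it contains $k$. Hence $T(k)=0$, and $T$ vanishes on all modules killed by $\mathfrak m^j$. So $T(X)[b]=T(X[b])=0$. ∎

**Lemma 3.2.** *Suppose $n\ge2$, $R$ is not discrete, and $\mathfrak m=\sqrt{bR}$. Then $JT(X)=0$ for every $b$-torsion module $X$.*

*Proof.* We first find a module $Y$ with
$$bY=0,\qquad JY\ne0,\qquad JT(Y)=0.$$
If $J\cdot R[b]\ne0$, take $Y=R[b]$. Otherwise take $Y=R/bR$. Then $JY\ne0$ because $R$ is not discrete. Also $T(Y)\cong\operatorname{Tor}_{n-1}(M,bR)$ embeds in $\operatorname{Tor}_{n-2}(M,R[b])$, which $J$ kills.

Let $j\geq0$ be maximal with $JI^jY\ne0$. Since $J=J^2$, this submodule contains an element $y$ with $Iy=0$ and $Jy\ne0$. Choose $c\in J$ with $Jcy\ne0$.

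Let $\mathfrak c\supseteq cR+I$ be an ideal, and let $\varepsilon\in J$. A power of $\varepsilon$ kills $y$, so there is a largest $t\ge0$ with $J\mathfrak c\,\varepsilon^ty\ne0$. The ideal $L=\operatorname{Ann}(\varepsilon^ty)$ contains $I$ and satisfies
$$J\varepsilon\mathfrak c\subseteq L,\qquad J\mathfrak c\not\subseteq L.$$
Since $J\subseteq\mathfrak m^e$, Lemma 2.1(a) gives $JL\subseteq\mathfrak c$. For $\delta,\delta'\in J$ we therefore have well-defined maps
$$R/\mathfrak c\xrightarrow{\ \delta\varepsilon\ }R/L\xrightarrow{\ \delta'\ }R/\mathfrak c.$$
As $R/L$ embeds in $Y$, the ideal $J$ kills $T(R/L)$. Hence $J\delta\delta'\varepsilon$ kills $T(R/\mathfrak c)$. Since $\delta,\delta',\varepsilon\in J$ were arbitrary and $J^4=J$, we get $JT(R/\mathfrak c)=0$.

The class of modules $X$ with $JT(X)=0$ is closed under direct limits. It is also closed under extensions, because $J=J^2$. It therefore contains all modules killed by $cR+I$. Since $I$ is nilpotent, it contains all $c$-torsion modules. These include the $b$-torsion modules, as $c\in\sqrt{bR}$. ∎

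**Proposition 3.3.** *Suppose $n\ge2$. If $x\in T(X)$ is killed by a power of $u\in\mathfrak m$, then $u^{2\rho}x=0$.*

*Proof.* Localize at the prime $\mathfrak q=\sqrt{uR}$. We claim that $u^\rho x/1=0$. We may assume $x/1\ne0$. Then $\operatorname{fd}M_\mathfrak q=n$, and $R_\mathfrak q$ is not discrete by Lemma 3.1. For large $t$, the element $x/1$ lies in $\operatorname{Tor}_n^{R_\mathfrak q}(M_\mathfrak q,X_\mathfrak q[u^t])$. By Lemma 3.2 it is killed by $\mathfrak q^\rho$, which proves the claim.

Thus $su^\rho x=0$ for some $s\notin\mathfrak q$. Either $s$ is a unit or Lemma 2.1(a) applies to $sR$ and $uR$. In both cases $u^\rho\in sR$, so $u^{2\rho}x=0$. ∎

**Lemma 3.4.** *If $R$ is not discrete, then $\operatorname{Tor}_i(M,X)=0$ for all $i\ge2$ and all $X$ killed by a power of $\mathfrak m$.*

*Proof.* It suffices to treat $X=k$. Suppose the assertion fails, and let $s\ge2$ be maximal with $\operatorname{Tor}_s(M,k)\ne0$. Let $X\ne0$ be killed by a power of $\mathfrak m$. Then $\operatorname{Tor}_i(M,X)=0$ for $i>s$. Moreover $k$ embeds in $X$ and $\operatorname{Tor}_{s+1}(M,X/k)=0$, so $\operatorname{Tor}_s(M,X)\ne0$.

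Lemma 2.2 gives an exact sequence
$$0\to K\to P\to R\to R/J\to0$$
with $JK=0$ and $P$ flat. Hence $\operatorname{Tor}_s(M,K)\cong\operatorname{Tor}_{s+2}(M,R/J)=0$, which forces $K=0$. Then $\operatorname{fd}R/J\le1$, contradicting $\operatorname{Tor}_s(M,R/J)\ne0$. ∎

**Proposition 3.5.** *Suppose $n\ge2$ and some $T(X)$ contains a nonzero $\mathfrak m$-torsion element $x$. Then $R$ is not discrete, $n=2$, and $\operatorname{Tor}_1(M,k)\ne0$.*

*Proof.* By Lemma 3.1, $R$ is not discrete. Suppose that $n\ge3$ or that $\operatorname{Tor}_1(M,k)=0$. With Lemma 3.4, it follows that $\operatorname{Tor}_{n-1}(M,-)$ and $T$ vanish on modules killed by $J$. In particular they vanish on the kernel and cokernel of $\mu_X$. So both maps
$$P\otimes T(X)\cong T(P\otimes X)\to T(JX)\to T(X)$$
are surjective, and $T(X)=JT(X)$.

By Lemma 2.2(a), $x=u^{2\rho}x'$ with $u\in J$ and $x'\in T(X)$. Some power of $u$ kills $x$, so some power of $u$ kills $x'$. Proposition 3.3 gives $x=0$, a contradiction. ∎

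**Proof of Theorem A.** Flat dimension and reducedness are determined locally, so we may assume that $R$ is nearly chained. Part 1 follows from (L) and Proposition 3.5.

For part 2, suppose every principal ideal has finite flat dimension. For $w\in R$, part 1 gives $\operatorname{fd}R/wR\le2$, so $L=\operatorname{Ann}(w)$ is flat. Then $L/L^2\cong L\otimes wR\cong wL=0$. Thus the annihilator of every element is idempotent.

We claim that *if $L$ is a nonzero proper idempotent ideal and $u^j\in L$, then $u^\rho\in L$.* Otherwise Lemma 2.1(a) gives $L=L^\rho\subseteq uR$. Then $u^j\in L=L^{j+1}\subseteq u^{j+1}R$. As $R$ is local, $u^j=0$, and so $L=0$. This proves the claim.

Now suppose $x\ne0$ and $x^2=0$. Then $x\in\operatorname{Ann}(x)=\operatorname{Ann}(x)^{\rho(\rho+1)}$. By Lemma 2.1(b), $x\in u^{\rho+1}R$ for some $u\in\operatorname{Ann}(x)$. Write $x=u^\rho w$. The proper idempotent ideal $\operatorname{Ann}(w)$ contains $u^{\rho+1}\neq0$. By the claim it contains $u^\rho$, so $x=0$. This contradiction shows that $R$ is reduced.

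Finally, a reduced ring that is a chain ring modulo a nilpotent ideal is a valuation domain. Its weak global dimension is at most 1. ∎

## 4. Gaussian rings

Localizations of Gaussian rings are Gaussian. Let $(R,\mathfrak m,k)$ be local Gaussian, and put $D=\{x\in R:x^2=0\}$. We use the following facts from [BG], restated in [DT1, §2].

* **(G1)** $D$ is an ideal, $D^2=0$, and $A=R/D$ is a chain ring.
* **(G2)** If $a\notin D$, then $\operatorname{Ann}(a)\subseteq D\subseteq aR+\operatorname{Ann}(a)$.

The formation of $D$ commutes with localization. By (G1), $R$ is nearly chained with $I=D$, $e=0$ and $\rho=2$.

If $R$ is not discrete, then $J=\mathfrak m^2$ and $\mathfrak m=J+D$. Indeed, an element $b\in\mathfrak m\setminus(\mathfrak m^2+D)$ would generate $\mathfrak m/D$, giving $\mathfrak m^2\subseteq bR$.

Write $A/c=R/(cR+D)$. If $b\notin D$ and $b\equiv ch \pmod D$, then multiplication by $h$ gives an isomorphism
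$$A/c\ \cong\ (A/b)[c]. \tag{2}$$
This holds because $ch\neq0$ in the chain ring $A$, so that $\operatorname{Ann}_A(h)\subseteq cA$ and $\operatorname{Ann}_A(c)\subseteq hA$.

### Preliminary lemmas

**Lemma 4.1.** *Let $H=\operatorname{Tor}_j^R(M',-)$ for some module $M'$.*

(a) *If $H(A/c)=0$ for all $c\in R$, then $H=0$.*

(b) *Let $b\notin D$. If $H(A/b)=0$ and $H$ preserves injections between $b$-torsion modules, then $H$ vanishes on all $b$-torsion modules.*

*Proof.* For any $b\in R$, the $b$-torsion modules are built by extensions and direct limits from the modules $R/\mathfrak c$ with $\mathfrak c\supseteq bR+D$. Each of these is a direct limit of modules $A/c$ with $b\in cR+D$. Taking $b=0$ gives (a). In (b), all these $A/c$ embed in $A/b$ by (2). ∎

We keep the notation $M,n,T$ of §3. The next lemma is essentially due to Donadze and Thomas [DT1, §§3–4]. We prove it in the form we need.

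**Lemma 4.2.**

(a) *$T(A)=0$.*

(b) *If $R$ is not discrete and $J$ is not flat, then $A/a$ embeds in $R$ for some $a\in\mathfrak m\setminus D$.*

*Proof.* (a) Let $G\subseteq F$ be the $n$th syzygy in a free resolution of $M$, with $F$ free. Then $G$ is flat and $T(A)=(G\cap DF)/DG$. Let $g\in G\cap DF$. If $\operatorname{Ann}(g)=D$, then $A$ embeds in $F$, so $T(A)=0$. Otherwise $ag=0$ for some $a\notin D$, and flatness gives $g\in\operatorname{Ann}(a)G\subseteq DG$.

(b) The surjection $P\to J$ is not injective. By Lemma 2.2(a), there are $a,y\in J$ with $ay=0$ and $a\otimes y\ne0$. Write $a=u^4t$ with $u\in J$, and replace $(a,y)$ by $(u,u^3ty)$. We may thus assume $a^4\ne0$. By (G2), $y\in D$, so $aR+D\subseteq\operatorname{Ann}(y)$. It suffices to prove equality.

If equality fails, then $a=ch+d$ with $cy=0$, $c,h\in\mathfrak m$ and $d\in D$. Since $\mathfrak m=J+D$, we may take $c,h\in J$, and then $d\in J$. As $ch\otimes y=h\otimes cy=0$, we have $a\otimes y=d\otimes y$.

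Choose $v\in J$ with $a,y\in v^2R$, and write $y=vy'$ with $y'\in J$. We have $av\notin D$, since $a^2\in avR$ and $a^2\notin D$. So $avy'=0$ gives $y'\in D$. Then $d\otimes y=v\otimes dy'=0$, a contradiction. ∎

**Proposition 4.3.** *Suppose some $T(X)$ contains a nonzero $\mathfrak m$-torsion element. If $\mathfrak m$ contains a regular element, then $n=1$. Otherwise $R$ is not discrete and $\mathfrak m^2$ is nonzero and flat.*

*Proof.* For $b\in\mathfrak m\setminus D$ we have $T(X[b])=T(X)[b]\ne0$. By Lemma 4.1(b), $T(A/b)\ne0$ for all such $b$.

If $b\in\mathfrak m$ is regular, then $D\subseteq bR$ by (G2). So $A/b=R/bR$ has flat dimension 1, and $n=1$. If $\mathfrak m$ consists of zero-divisors, then $R$ is not discrete by Lemma 3.1. No $A/b$ with $b\in\mathfrak m\setminus D$ embeds in $R$, so $J$ is flat by Lemma 4.2(b). ∎

### Proof of Theorem B(1)

An $R_\mathfrak p$-module has the same flat dimension over $R$ as over $R_\mathfrak p$. If $L$ is a nonzero proper flat ideal of $R_\mathfrak p$, then $R_\mathfrak p/L$ has flat dimension exactly 1. So (a) implies (b). A regular element generates a flat ideal, so (b) implies (c).

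If (a) fails, some localization of $R$ has a module of finite positive flat dimension. By (L) and Proposition 4.3, (c) fails. ∎

### Proof of Theorem B(2) and (3)

Part 3 follows from parts 1 and 2 and Theorem A, so we prove part 2.

Suppose $\mathfrak pR_\mathfrak p$ is nonzero and flat, and $k(\mathfrak p)\subseteq F$ with $F$ flat. Then $\operatorname{fd}k(\mathfrak p)=1$, so $\operatorname{fd}F/k(\mathfrak p)=2$. By Theorem A, $\operatorname{FFD}R=2$.

Conversely, let $\operatorname{fd}M=2$. After localizing at a maximal ideal, Lemma 4.1(a) gives $c$ with $T(A/c)\ne0$. After localizing again as in (L), we may assume that $R$ is local and
$$T(A/c)\text{ contains a nonzero }\mathfrak m\text{-torsion element.} \tag{3}$$
Here $c\in\mathfrak m$, and $c\notin D$ by Lemma 4.2(a). By Propositions 3.5 and 4.3, $R$ is not discrete, $J=\mathfrak m^2\neq0$ is flat, and
$$\operatorname{Tor}_1(M,k)=\ker(\mathfrak m\otimes M\to M)\ne0. \tag{4}$$
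It suffices to show that $\mathfrak m=J$ and that $k$ embeds in a flat module.

**Step 1: $\mathfrak m=J$.**

Otherwise choose $d\in D\setminus J$. The map $k\to R/J$ given by $1\mapsto d$ is injective. By Lemma 3.4 applied to its cokernel, it induces an injection
$$\theta:\operatorname{Tor}_1(M,k)\to\operatorname{Tor}_1(M,R/J)\subseteq J\otimes M.$$
Let $z=\sum a_i\otimes x_i$ lie in the kernel in (4). For any $d'\equiv d\pmod J$, we have $\theta(z)=\sum d'a_i\otimes x_i$.

Choose $a\in J\setminus D$ with all $a_i\in aR+D$. By (G2), $d=ta+d'$ with $d'\in\operatorname{Ann}(a)\subseteq D$. Then $d'a_i=0$ for all $i$, so $\theta(z)=0$. Thus $\theta=0$, contradicting (4).

So $\mathfrak m$ is flat, idempotent, and a directed union of principal ideals.

**Step 2: there is $b\in\mathfrak m$ such that no element of $\mathfrak m$ acts injectively on $bR$.**

Suppose instead that for each $a\in\mathfrak m$, some element of $\mathfrak m$ acts injectively on $aR$. Since $\mathfrak m\neq0$, it follows that $\mathfrak m$ differs from the nilradical $N$. The ring $V=R/N$ is a valuation domain. Following [Z, §3], consider
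$$\Gamma=\ker(R\to R_N)=\bigcup_{s\notin N}\operatorname{Ann}(s)\subseteq D.$$
For $s\notin N$ we have $N\subseteq sR+D$. Hence $N\Gamma=0$, and $\Gamma$ is a $V$-module.

We have $a\Gamma=a^2\Gamma$ for all $a\in R$. This is clear for $a\in N$. For $a\notin N$ and $y\in\Gamma$, write $y=ta+d$ with $ad=0$. Then $ay=a^2t$, and $a^2t\in\Gamma$ forces $t\in\Gamma$.

If $a'\in aR+N$, then $a'\Gamma\subseteq a\Gamma$ and $a'\Gamma=a'^2\Gamma\subseteq aa'\Gamma$. By symmetry, $a\Gamma\cap a'\Gamma=aa'\Gamma$ for all $a,a'$. Thus $a\Gamma$ is relatively divisible in $\Gamma$. Over a valuation domain, relatively divisible submodules are pure [W]. So $a\Gamma\otimes_RM$ embeds in $\Gamma\otimes_RM$.

Each $y\in\Gamma$ has the form $at$ with $a\in\mathfrak m\setminus N$, and then $t\in\Gamma$. Hence $\Gamma\otimes M$ is the directed union of its submodules $a\Gamma\otimes M$, for $a\in\mathfrak m$.

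Given $a\in\mathfrak m$, choose $\varepsilon\in\mathfrak m$ acting injectively on $aR$. Replacing $\varepsilon$ by a divisor in $\mathfrak m$, we may assume $a\in\varepsilon R$. Since $a\Gamma=a^2\Gamma$, the element $\varepsilon$ acts bijectively on $a\Gamma$, and so on $a\Gamma\otimes M$. Therefore
$$\Gamma\otimes M\text{ has no nonzero }\mathfrak m\text{-torsion element.} \tag{5}$$

Now choose $s\in\mathfrak m\setminus N$ with $c\in sR$. By (2) and (3), the module $T(A/s)\cong T(A/c)[s]$ has a nonzero $\mathfrak m$-torsion element. By (G2), $sR+\Gamma=sR+D$, so there is an exact sequence
$$0\to R/\Gamma\xrightarrow{\ s\ }R/\Gamma\to A/s\to0.$$
As $R/\Gamma\subseteq R_N$, we have $T(R/\Gamma)=0$. We obtain injections
$$T(A/s)\hookrightarrow\operatorname{Tor}_1(M,R/\Gamma)\hookrightarrow\Gamma\otimes M,$$
which contradict (5). This proves Step 2.

The element $b$ is nonzero, and its property passes to larger principal ideals. By Lemma 2.2(a), we may assume $b^4\ne0$.

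**Step 3: the module $M'=\mathfrak m\otimes M$ satisfies $\operatorname{Tor}_i(M',X)=0$ for all $i\ge1$ and all $b$-torsion $X$.**

Since $\mathfrak m$ is flat, $\operatorname{fd}M'\le2$. Suppose the assertion fails, and let $j\ge1$ be the largest degree in which it fails. Then $H=\operatorname{Tor}_j(M',-)$ preserves injections between $b$-torsion modules. Also $H(X)\cong\mathfrak m\otimes\operatorname{Tor}_j(M,X)$, so $H(X)=\mathfrak mH(X)$ for all $X$.

In the exact sequence $0\to U\to R\to R_b\to C\to0$, the modules $U$ and $C$ are $b$-torsion. Hence $H(U)\cong\operatorname{Tor}_{j+2}(M',C)=0$.

Let $\varepsilon\in\mathfrak m$ divide $b$. By Step 2, there is $y\in R$ with $by\ne0$ and $\varepsilon by=0$. Then $b^2y=0$, so $y\in U$, and $y\in D$ by (G2). Since $A$ is a chain ring, $L=\operatorname{Ann}(y)$ satisfies
$$\varepsilon bR+D\subseteq L\subseteq bR+D.$$
So multiplication by $\varepsilon$ on $A/b$ factors through $R/L\cong Ry\subseteq U$. It follows that $\varepsilon H(A/b)=0$.

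Such elements $\varepsilon$ generate $\mathfrak m$, so $H(A/b)=\mathfrak mH(A/b)=0$. By Lemma 4.1(b), this contradicts the choice of $j$.

**Step 4: $k$ embeds in a flat module.**

Choose a surjection $\pi:W\to M'_b$ from a free $R_b$-module, and form the fibre product
$$F=M'\times_{M'_b}W.$$
Then $F_b\cong W$, and there is an exact sequence $0\to\ker\pi\to F\to M'\to0$. Since $\ker\pi$ is an $R_b$-module, all its Tor groups with $b$-torsion modules vanish. By Step 3, $\operatorname{Tor}_i(F,X)=0$ for $i\ge1$ and $X$ $b$-torsion.

For an arbitrary module $X$, the map $X\to X_b$ has $b$-torsion kernel and cokernel. Hence $\operatorname{Tor}_1(F,X)$ embeds in $\operatorname{Tor}_1(F,X_b)\cong\operatorname{Tor}_1(W,X)=0$. So $F$ is flat.

By (4), $M'$ contains $z\ne0$ with $\mathfrak mz=0$. Its image in $M'_b$ is zero. Thus $(z,0)$ lies in $F$ and generates a copy of $k$. ∎

### Proof of Corollary C

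We may work in a localization $(R,\mathfrak m,k)$ at a prime. By Theorem B(2), it suffices to show that $k$ embeds in a flat module exactly when $\mathfrak m$ consists of zero-divisors. One direction holds because regular elements act injectively on flat modules.

For the other, the primes form a chain with the ascending chain condition, so $\mathfrak m=\sqrt{bR}$ for some $b$. Choose $y\ne0$ with $by=0$. Then $y$ is $\mathfrak m$-torsion.

Well-order $\mathfrak m=\{a_\alpha\}_{\alpha<\lambda}$. We construct a direct system $(F_\alpha)_{\alpha\le\lambda}$ of flat modules with compatible nonzero elements $y_\alpha$, starting from $F_0=R$ and $y_0=y$. Put $F_{\alpha+1}=F_\alpha$, and let the transition map be multiplication by $a_\alpha^t$, where $t\ge0$ is maximal with $a_\alpha^ty_\alpha\ne0$. Such a $t$ exists because $y_\alpha$, an image of $y$, is $\mathfrak m$-torsion. At limit ordinals take direct limits. Then $F_\lambda$ is flat, $y_\lambda\ne0$, and $\mathfrak my_\lambda=0$. ∎

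## 5. Sharpness

**Example 5.1: weak global dimension 2 occurs in Theorem A.** This example is due to Dobbs [D]. Let $V=K+\mathfrak n$ be a valuation domain containing its residue field $K$, with $\mathfrak n=\mathfrak n^2\ne0$. Let $K_0\subsetneq K$ be a subfield, and put $R=K_0+\mathfrak n$. Then $R$ is nearly chained and is not a valuation domain.

For any ideal $L$ of $R$, the ideal $\mathfrak nL$ is a directed union of principal ideals of $R$, so it is flat. In particular $\mathfrak n$ is flat, so the $R/\mathfrak n$-vector space $L/\mathfrak nL$ has flat dimension at most 1. Hence $\operatorname{fd}L\le1$, and $\operatorname{w.gl.dim}R=2$. Since $R$ is a domain, this also shows that Theorem B(2) needs the Gaussian hypothesis.

**Example 5.2: "nilpotent" cannot be replaced by "nil".** Take $V$ as above and of rank one. Choose $0\ne t\in\mathfrak n$, and put $B=V/t\mathfrak n$. The maximal ideal $\mathfrak n/t\mathfrak n\cong\mathfrak n\otimes_VB$ is nonzero, nil and flat. So $\operatorname{fd}_BK=1$.

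The $d$-fold tensor power $R=B\otimes_K\cdots\otimes_KB$ is the field $K$ modulo a nil ideal. The Künneth formula gives $\operatorname{fd}_RK=d$, so $\operatorname{FFD}R\ge d$.

**Example 5.3: Corollary C needs the chain condition.** Let $(V,\mathfrak n)$ be a valuation domain with value group $\bigoplus_{i\ge1}\mathbb Ze_i$, ordered lexicographically with $e_1\gg e_2\gg\cdots$. Let $t_i$ have value $e_i$. The primes of $V$ are $\mathfrak q_0=0$, the ideals $\mathfrak q_i=\sqrt{t_iV}$, and their union $\mathfrak n$. Put
$$E=\bigoplus_{i\ge0}k(\mathfrak q_i),\qquad R=V\ltimes E.$$

We have $E=aE+E[a]$ for all $a\in V$. So each two-generated ideal of $R$ has generators $(a,x)$ and $(0,d)$ with $ad=0$, and the second generator annihilates the ideal. Tsang's criterion (see [DT1, §2]) says that a local ring is Gaussian if $\mathfrak a/(\mathfrak a\cap\operatorname{Ann}\mathfrak a)$ is cyclic for every two-generated ideal $\mathfrak a$. Hence $R$ is Gaussian.

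The maximal ideal $\mathfrak m=\mathfrak n\oplus E\cong\mathfrak n\otimes_VR$ is nonzero and flat, and it consists of zero-divisors. Nevertheless $R/\mathfrak m$ embeds in no flat module $F$. Indeed, if $z\in F$ and $\mathfrak mz=0$, then
$$z\in\operatorname{Ann}(t_1)F\subseteq EF\cong\bigoplus_i k(\mathfrak q_i)\otimes_RF.$$
For large $j$, the element $t_j$ acts bijectively on the finitely many summands that support $z$. So $z=0$.

All localizations of $R$ at nonmaximal primes are discrete. By Theorem A they have finitistic flat dimension at most 1, so no nonmaximal prime satisfies the condition in Theorem B(2) either. Theorem B gives $\operatorname{FFD}R=1$. In contrast, a chain ring whose maximal ideal is nonzero, flat and consists of zero-divisors always has finitistic flat dimension 2 [C1].
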